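\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[centering,margin=1.2in]{geometry}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\Uu}{\mathcal{U}}

\begin{document}

\title[Integrability of Affine Coxeter-Toda Systems]{A Short Proof of the Integrability of Affine Coxeter-Toda Systems}
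\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a coordinate-free proof of Williams' theorem that the reduced Coxeter double Bruhat cells of an untwisted affine Kac-Moody group carry integrable systems whose Hamiltonians are coefficients of evaluation characters. A linear relation among the Hamiltonian vector fields forces two linear equations in the Cartan subalgebra, one for each Coxeter element. We rule out such relations by testing these equations at a single point in the closure of the cell. The argument needs no factorization coordinates, explicit Poisson brackets or Casimirs.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a new proof of the complete integrability of the affine Coxeter-Toda systems of Williams \cite[Theorem 5.2]{Wil13}, which generalize the relativistic periodic Toda lattice of \cite{Rui90}. Their phase spaces are the quotients $\wt{LG}^{u,v}/H$. Here $\wt{LG}$ is the centrally extended loop group of a simple group $G$ of rank $r$, the cell $\wt{LG}^{u,v}$ is attached to two affine Coxeter elements, and the Cartan subgroup $H$ of $G$ acts by conjugation. The theorem says that $r+1$ specific coefficients of characters form an integrable system on this quotient. We prove it for every $G$, $u$ and $v$, with the same Hamiltonians.

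The Hamiltonians commute for general reasons, so the issue is to find the rank of the Poisson structure and to show that the flows are independent. The original proof, which is the only one we know for general $G$, does this in factorization coordinates. It lifts the cell to a product of symplectic leaves of $SL_2$, finds generators for the invariants of two torus actions, and computes their brackets, the rank and a Casimir. It then proves algebraic independence of the Hamiltonians by examining their monomials, and returns to the brackets to deduce independence of the flows.

We prove independence of the flows directly. The rank then follows by parity, because the phase space has dimension $2r+3$. The flows are Lax equations, so a linear relation among them at a point $g$ produces an element of the affine algebra fixed by $\Ad_g$. Adding or subtracting the gradient of the Hamiltonian moves this element into one of the two Borel subalgebras, where the Bruhat cell of $g$ dictates how its Cartan component transforms. The resulting linear equations make sense on the whole group. We may therefore test them at a point of the closure of the cell which lies in a Borel subgroup, and there they are solved by inspection.

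Several ingredients come from earlier work. The Lax form of the flows of invariant functions is due to Semenov-Tian-Shansky \cite{STS85}. Our description of the cell as a variety follows \cite{FZ99} and \cite[Proposition 4.1]{Wil13}. Lemma~\ref{lem:cartan} is an infinitesimal version of the transformation rule for generalized minors used to describe symplectic leaves in \cite{KZ02,Res03}. From Williams' proof we keep two ideas: comparing the first $r$ Hamiltonians with the characters of $G$ on $H$, and following a closed chain of extremal weights to see that the last one is nonzero. Apart from the classical facts recalled in Section~\ref{sec:background} and the existence of the standard Poisson structure, which the statement presupposes, everything we use is proved below.

Coxeter-Toda systems were introduced for finite-dimensional groups in \cite{HKKR00}, and studied for $GL_n$ through cluster algebras in \cite{GSV11}. In affine type $A$, Fock and Marshakov \cite{FM14} identify a much larger family of systems on loop groups with the dimer systems of \cite{GK13}. Spectral curves for examples of affine types $D$ and $E_8$ are studied in \cite{KM14,Bri17}.

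Section~\ref{sec:background} fixes notation for affine algebras and groups. In Section~\ref{sec:poisson} we write the flows in Lax form, keeping track of a central term. Section~\ref{sec:cells} collects what we need about Coxeter double Bruhat cells, and in Section~\ref{sec:systems} we state and prove the theorem.

\section{Background on Affine Algebras and Groups}\label{sec:background}

In this section we list our conventions and the standard facts we use, for which we refer to \cite[Chapters 6 and 7]{Kac90} and \cite[Chapters 5--7 and 13]{Kum02}.

\subsection{Affine Algebras}

Let $G$ be a simply connected simple complex algebraic group of rank $r$, with Lie algebra $\fg$, Cartan subgroup $H$, Cartan subalgebra $\hh$ and Weyl group $W$. For $1\le i\le r$ we write $\alpha_i$, $h_i$, $\omega_i$ for the simple roots, simple coroots and fundamental weights. Let $\theta=\sum_{i=1}^r\theta_i\alpha_i$ be the highest root, and normalize the invariant form by $(\theta,\theta)=2$. Put $\alpha_0=-\theta$ and $\theta_0=1$, so that $\sum_{i=0}^r\theta_i\alpha_i=0$. For $0\le i\le r$ choose Chevalley root vectors $e_i,f_i\in\fg$ of weights $\alpha_i,-\alpha_i$.

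The loop algebra $L\fg=\fg[z^{\pm1}]$ has the central extension $\wt{L\fg}=L\fg\oplus\CC c$, and the affine algebra is $\wh{L\fg}=\wt{L\fg}\oplus\CC D$, where $D$ acts as $z\frac{d}{dz}$. Its invariant form pairs $Y,Z\in L\fg$ to the constant term of $(Y(z),Z(z))$. The vectors $c$ and $D$ are isotropic and orthogonal to $L\fg$, and $(c,D)=1$. We write
\[
Y=Y_-+Y_0+Y_+
\]
for the triangular decomposition of $Y\in\wh{L\fg}$, with $Y_\pm\in\nn_\pm\subset L\fg$. Note that $Y_0\in\hh$ when $Y\in L\fg$. Set $\wt\hh=\hh\oplus\CC c$ and $\bb_\pm=\wt\hh\oplus\nn_\pm$.

Together with $h_0=c-h_\theta$, the coroots $h_1,\dots,h_r$ form a basis of $\wt\hh$. We extend weights of $G$ to $\wt\hh$ by letting them vanish on $c$. The affine Cartan matrix is then $C_{ij}=\langle\alpha_j|h_i\rangle$, and the generators $s_0,\dots,s_r$ of the affine Weyl group act on $\wt\hh$ by $s_ih=h-\langle\alpha_i|h\rangle h_i$. A \emph{Coxeter element} is a product of all $r+1$ generators, each taken once. The following fact is well known.

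\begin{lemma}\label{lem:coxeter}
A Coxeter element fixes no nonzero vector of the subspace $\hh\subset\wt\hh$.
\end{lemma}

\begin{proof}
If $s_{i_0}\cdots s_{i_r}h=h$, then $s_{i_0}h-h=s_{i_1}\cdots s_{i_r}h-h$. The left side is a multiple of $h_{i_0}$ and the right side is a combination of the other coroots, so both vanish. Repeating the argument gives $\langle\alpha_i|h\rangle=0$ for all $i$, hence $h=0$.
\end{proof}

\subsection{Affine Groups}

Let $\wt{LG}$ be the Kac-Moody group of $\wt{L\fg}$, a central extension of $G(\CC[z^{\pm1}])$ by $\CC^*$. The loop underlying $g\in\wt{LG}$ is written $g(z)$. We regard $\wt{LG}$ as an ind-group in the usual way, so that the evaluation map $\wt{LG}\times\CC^*\to G$ and the adjoint action on $\wh{L\fg}$ are regular. Let $\wt H\supset H$ be its Cartan subgroup and $\Bb_\pm=\wt H\,\Uu_\pm$ its Borel subgroups, with Lie algebras $\wt\hh$ and $\bb_\pm$. The simple root subgroups $x_i(s)\in\Uu_+$ and $y_i(s)\in\Uu_-$ have underlying loops $\exp(se_i)$ and $\exp(sf_i)$ for $i\neq0$, and $\exp(sze_0)$ and $\exp(sz^{-1}f_0)$ for $i=0$. We write $\dot w$ for a representative of an affine Weyl group element $w$.

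\begin{enumerate}
\item[(G1)] The adjoint action preserves the form and fixes $c$. Modulo $\CC c$ it is pointwise conjugation on $L\fg$, and $\Ad_gD\equiv D-zg'(z)g(z)^{-1}$.
\item[(G2)] Multiplication maps $\Uu_-\times\wt H\times\Uu_+$ isomorphically onto an open set $\wt{LG}_0$, the locus where the product of the fundamental principal minors is nonzero.
\item[(G3)] The set $A_\pm(w)=(\Uu_\pm\cap\dot w\,\Uu_\mp\dot w^{-1})\dot w$ is an affine space of dimension $\ell(w)$, and multiplication $A_\pm(w)\times\Bb_\pm\to\Bb_\pm\dot w\Bb_\pm$ is an isomorphism.
\item[(G4)] If $s_{i_1}\cdots s_{i_n}$ is a reduced word for $w$ and $s\neq0$, then $x_{i_1}(s)\cdots x_{i_n}(s)\in\Bb_-\dot w\Bb_-$ and $y_{i_1}(s)\cdots y_{i_n}(s)\in\Bb_+\dot w\Bb_+$.
\end{enumerate}

We identify all tangent spaces of $\wt{LG}$ with $\wt{L\fg}$ by right translation. Thus infinitesimal left multiplication, right multiplication and conjugation by $Y$ have velocities $Y$, $\Ad_gY$ and $Y-\Ad_gY$ at $g$.

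\section{Poisson Structure and Lax Equations}\label{sec:poisson}

In this section we recall the standard Poisson structure in operator form and compute the Hamiltonian vector fields of the functions of interest.

\subsection{The Standard Poisson Structure}

Let $R$ be the skew operator $RY=Y_+-Y_-$ on $\wh{L\fg}$. The invariant form identifies the standard $r$-matrix $\mathbf r$ with $R+1$, so it identifies the standard Poisson bivector $\Ad_g\mathbf r-\mathbf r$ with
\[
\Pi_g=\Ad_g\circ R\circ\Ad_g^{-1}-R .
\]
Since $\Ad_g^{\pm1}$ changes degrees in $z$ by a bounded amount, $\Pi_g$ has finite rank. It is skew and kills $c$, so it is indeed an element of $\bigwedge^2\wt{L\fg}$. The Jacobi identity is the usual consequence of the Yang-Baxter equation \cite{STS85}; the ind-group formalism is set out in \cite[Section 3]{Wil13}. We use only the displayed formula. If the differential of a function $F$ at $g$ is $(M,\cdot\,)$, its Hamiltonian vector there is $\xi_F(g)=\Pi_gM$.

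\subsection{Evaluation Characters}

Let $\chi$ be the character of a finite-dimensional representation of $G$. The Laurent polynomial $\chi(g(z))$ is the \emph{evaluation character} of the representation. Its coefficients are regular, conjugation-invariant functions on $\wt{LG}$.

\begin{prop}\label{prop:lax}
Let $F(g)$ be the coefficient of $z^k$ in $\chi(g(z))$. The differential of $F$ at $g$ is $(M,\cdot\,)$ for an element $M=M_F(g)\in L\fg$ depending regularly on $g$, and
\[
\Ad_gM=M+kF(g)\,c,\qquad \xi_F(g)=\Ad_g(RM)-RM .
\]
In particular, any two coefficients of evaluation characters Poisson commute.
\end{prop}

\begin{proof}
Define $\nabla\chi:G\to\fg$ by $(\nabla\chi(\gamma),Y)=\frac{d}{ds}\big|_{s=0}\chi(e^{sY}\gamma)$. Then $M=z^{-k}\nabla\chi(g(z))$ represents the differential of $F$. As $\chi$ is invariant, $\Ad_\gamma$ fixes $\nabla\chi(\gamma)$, so $\Ad_g^{-1}M-M$ is a multiple of $c$. By (G1) the coefficient is
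\[
(\Ad_g^{-1}M,D)=(M,\Ad_gD)=-(M,\,zg'(z)g(z)^{-1}).
\]
This is the coefficient of $z^k$ in $-z\frac{d}{dz}\chi(g(z))$, namely $-kF(g)$. The first formula follows, and the second follows from it because $Rc=0$. Thus $\xi_F(g)$ is an infinitesimal conjugation, and so annihilates every invariant function.
\end{proof}

\section{Coxeter Double Bruhat Cells}\label{sec:cells}

In this section we record the constraint that a Bruhat cell places on the adjoint action, and then describe the phase space.

\subsection{Cartan Components}

\begin{lemma}\label{lem:cartan}
Fix a sign, and let $g\in\Bb_\pm\dot w\Bb_\pm$. If $Y$ and $\Ad_gY$ both lie in $\bb_\pm$, then $(\Ad_gY)_0=wY_0$.
\end{lemma}

\begin{proof}
The group $\Bb_\pm$ preserves $\bb_\pm$ and does not change the Cartan components of its elements. Writing $g=b\dot wb'$ and replacing $Y$ by $\Ad_{b'}Y$, we may therefore assume $g=\dot w$. But $\dot w$ permutes the root spaces and acts on $\wt\hh$ as $w$.
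\end{proof}

\subsection{The Cell and Its Quotient}

From now on we fix Coxeter elements $u=s_{\tau(0)}\cdots s_{\tau(r)}$ and $v=s_{\sigma(0)}\cdots s_{\sigma(r)}$, where $\sigma$ and $\tau$ are permutations of $\{0,\dots,r\}$. Put
\[
X=\wt{LG}^{u,v}=\Bb_+\dot u\Bb_+\cap\Bb_-\dot v\Bb_-,\qquad x=x_{\sigma(0)}(1)\cdots x_{\sigma(r)}(1)\in\Uu_+ .
\]
By (G4),
\begin{equation}\label{eq:curve}
t\,x\,y_{\tau(0)}(s)\cdots y_{\tau(r)}(s)\in X\qquad\text{for all }t\in H,\ s\neq0 .
\end{equation}
In particular $X$ is nonempty, and its closure contains the points $tx\in\Bb_+$.

\begin{prop}\label{prop:cell}
The cell $X$ is a smooth irreducible affine Poisson subvariety of $\wt{LG}$ of dimension $3r+3$.
\end{prop}

\begin{proof}
By (G3), each $g\in X$ is uniquely $a_+b_+=a_-b_-$ with $a_+\in A_+(u)$, $a_-\in A_-(v)$ and $b_\pm\in\Bb_\pm$. A pair $(a_+,a_-)$ occurs exactly when $a_-^{-1}a_+\in\wt{LG}_0$, and by (G2) this defines a principal open set $O\subset\CC^{2r+2}$. If $a_-^{-1}a_+\in\Bb_-n$ with $n\in\Uu_+$, the points over this pair form the coset $a_+n^{-1}\wt H$. Hence $X\cong O\times\wt H$.

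It remains to see that the image of $\Pi_g$ is tangent to $X$. We may replace $R$ by $R\pm1$ in the definition of $\Pi_g$. These operators take values in $\bb_\pm\oplus\CC D$, and $\Ad_g$ preserves the coefficient of $D$. So for either sign the image of $\Pi_g$ lies in
\[
\bb_\pm+\Ad_g\bb_\pm+\CC(D-\Ad_gD).
\]
These are the velocities of left and right multiplication by $\Bb_\pm$ and of loop rotation, all of which preserve Bruhat cells. The image is thus tangent to both $\Bb_+\dot u\Bb_+$ and $\Bb_-\dot v\Bb_-$. A vector tangent to both cells is determined by the variation of $(a_+,a_-)$ up to $\Ad_g(\bb_+\cap\bb_-)=\Ad_g\wt\hh$. Such vectors therefore form a space of dimension at most $3r+3$, which must be $T_gX$.
\end{proof}

Conjugation by $H$ preserves $X$, and it preserves the Poisson structure because $\Ad_H$ commutes with $R$. The \emph{reduced cell} $X/H=\Spec\CC[X]^H$ is thus an irreducible affine Poisson variety. If $g\in X$ and $h\in\hh$ satisfy $\Ad_gh=h$, then $uh=h$ by Lemma~\ref{lem:cartan}, so $h=0$ by Lemma~\ref{lem:coxeter}. All orbits therefore have dimension $r$, so they are closed and are the fibers of $X\to X/H$. It follows that $\dim X/H=2r+3$. By generic smoothness, the kernel of the differential of $X\to X/H$ at a generic point $g$ is $\{\Ad_gh-h: h\in\hh\}$.

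\section{Affine Coxeter-Toda Systems}\label{sec:systems}

We can now prove the theorem. We use the notion of integrability adopted in \cite{Wil13}.

\begin{defn}
Functions $H_1,\dots,H_n$ on an affine Poisson variety form a \emph{completely integrable system} if they Poisson commute, their Hamiltonian vector fields are linearly independent at a generic point, and a generic symplectic leaf has dimension $2n$.
\end{defn}

For $j,k\in\{0,\dots,r\}$, write $j>_\sigma k$ if $s_j$ stands to the right of $s_k$ in our word for $v$.

\begin{thm}[Williams]\label{thm:main}
For $1\le j\le r$, let $H_j$ be the constant term of the evaluation character of the $j$th fundamental representation of $G$. Let $H_{r+1}$ be the coefficient of $z$ in the evaluation character of the irreducible representation $V$ whose highest weight is $W$-conjugate to
\[
\mu=-\sum_{k=1}^r\Bigl(\theta_k+\sum_{j>_\sigma k}\theta_jC_{kj}\Bigr)\omega_k .
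\]
Then $H_1,\dots,H_{r+1}$ form a completely integrable system on $\wt{LG}^{u,v}/H$.
\end{thm}

The only property of $V$ that we need is that $t\mapsto H_{r+1}(tx)$ is not identically zero on $H$. This is Lemma~\ref{lem:nonzero}, which follows the proof.

\begin{proof}
The $H_j$ commute by Proposition~\ref{prop:lax}. It suffices to show that their Hamiltonian vector fields on $X/H$ are generically independent. Indeed, they then span an isotropic subspace of dimension $r+1$ tangent to a generic leaf, so the leaf has dimension at least $2r+2$. Since this dimension is even and $\dim X/H=2r+3$, equality holds.

For $g\in\wt{LG}$ and $(a,h)\in\CC^{r+1}\times\hh$, put
\[
M=\sum_{j=1}^{r+1}a_jM_{H_j}(g),\qquad \kappa=a_{r+1}H_{r+1}(g),\qquad N=M_+-M_--h .
\]
By Proposition~\ref{prop:lax}, the relation $\sum_ja_j\xi_{H_j}(g)=\Ad_gh-h$ is equivalent to
\begin{equation}\label{eq:relation}
\Ad_gN=N .
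\end{equation}
So we must show that for generic $g\in X$ this equation forces $(a,h)=0$.

The same proposition gives $\Ad_gM=M+\kappa c$. Hence if \eqref{eq:relation} holds, $\Ad_g$ adds $\kappa c$ to each of the elements
\[
M+N=2M_++(M_0-h)\in\bb_+,\qquad M-N=2M_-+(M_0+h)\in\bb_- .
\]
When $g\in X$, Lemma~\ref{lem:cartan} applies to both, and yields
\begin{equation}\label{eq:cartan}
(u-1)(M_0-h)=\kappa c,\qquad (v-1)(M_0+h)=\kappa c .
\end{equation}

Now consider \eqref{eq:relation} and \eqref{eq:cartan} together, for arbitrary $g\in\wt{LG}$, as a linear system in $(a,h)$. Its coefficients are regular in $g$, so the set of $g$ for which it has only the zero solution is open. On $X$ the system is equivalent to \eqref{eq:relation} alone, and $X$ is irreducible. It is therefore enough to find one point in the closure of $X$ at which the system has only the zero solution.

We take $g=tx$ with $t\in H$ generic, which lies in the closure by \eqref{eq:curve}. Let $(a,h)$ be a solution at this point. Since $g\in\Bb_+$, Lemma~\ref{lem:cartan} applies to $M+N$ with $w=1$ and gives $\kappa=0$. As $H_{r+1}(tx)\neq0$, we get $a_{r+1}=0$. By \eqref{eq:cartan}, the vectors $M_0-h$ and $M_0+h$ of $\hh$ are now fixed by $u$ and $v$ respectively. Lemma~\ref{lem:coxeter} shows that both vanish, so $h=M_0=0$.

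The equation $M_0=0$ says that $t'\mapsto\sum_{j\le r}a_jH_j(t'x)$ has zero differential at the point $t\in H$. The loop $x(z)$ is polynomial in $z$, and $x(0)$ lies in the positive unipotent subgroup of $G$. Hence $H_j(t'x)=\chi_j(t')$, where $\chi_j$ is the $j$th fundamental character. The $\chi_j$ are algebraically independent on $H$, since distinct monomials in them have distinct highest weights. Their differentials at the generic point $t$ are thus independent, and $a=0$.
\end{proof}

The chain of weights in the next proof is that of \cite[Lemma 5.4]{Wil13}. A comparison of lengths replaces the calculation made there at the affine node.

\begin{lemma}\label{lem:nonzero}
The function $t\mapsto H_{r+1}(tx)$ on $H$ is not identically zero.
\end{lemma}

\begin{proof}
Expand the exponentials in the action of $x(z)$ on $V$. The term in which each $e_i$ has exponent $n_i$ carries the factor $z^{n_0}$ and shifts weights by $\sum n_i\alpha_i$. It can contribute to $H_{r+1}(tx)$ only if $n_0=1$ and $\sum n_i\alpha_i=0$, that is, only if $n_i=\theta_i$ for all $i$. Therefore
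\[
H_{r+1}(tx)=\frac{1}{\theta_0!\cdots\theta_r!}\sum_\lambda t^\lambda\tr(E|_{V_\lambda}),\qquad E=e_{\sigma(0)}^{\theta_{\sigma(0)}}\cdots e_{\sigma(r)}^{\theta_{\sigma(r)}} .
\]
The characters $t^\lambda$ are linearly independent and the extremal weight space $V_\mu$ is a line, so it suffices to show that $E$ is injective on $V_\mu$.

When $E$ is applied to $V_\mu$, the factor $e_k^{\theta_k}$ acts on the space of weight $\mu_k=\mu+\sum_{j>_\sigma k}\theta_j\alpha_j$. By the representation theory of $\mathfrak{sl}_2$, it is injective there if
\[
\epsilon_k:=\langle\mu_k|h_k\rangle+\theta_k
\]
is zero. For $k\neq0$, the equation $\epsilon_k=0$ is the definition of $\mu$. The steps $\mu_k\mapsto\mu_k+\theta_k\alpha_k$ form a closed path starting at $\mu$, because $\sum\theta_k\alpha_k=0$. Hence
\[
0=\sum_{k=0}^r\bigl(\|\mu_k+\theta_k\alpha_k\|^2-\|\mu_k\|^2\bigr)=\sum_{k=0}^r\theta_k\|\alpha_k\|^2\epsilon_k ,
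\]
and $\epsilon_0=0$ as well.
\end{proof}

\begin{remark}
Although the equations \eqref{eq:cartan} are redundant on $X$, they are needed at the boundary. At $tx$ the vectors $\xi_{H_1},\dots,\xi_{H_r}$ are tangent to the $H$-orbit, so \eqref{eq:relation} alone has nonzero solutions. The added equations exclude those that are not limits of solutions on $X$.
\end{remark}

\end{document}
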